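# An Essential Singularity of the Ground State Energy without Closing of the Gap

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that a uniform spectral gap does not make the ground state energy per site analytic. We construct a translation invariant, nearest neighbour spin Hamiltonian $H_0+sV$ on $\mathbb Z^2$, with $H_0$ classical and $V$ an on-site field. Its ground state is unique, with gap at least $1/100$, for every real $s$, on every finite subset of the lattice and on every torus. Its energy per site is infinitely differentiable, and is analytic for $s\ne0$, but its Taylor series at $s=0$ has zero radius of convergence. The two standard definitions of a quantum phase transition, by non-analyticity of the energy and by closing of the gap, are therefore inequivalent: the first does not imply the second.

## 1. Introduction

This paper concerns the following question: Can the ground state energy per site of a short range quantum spin system be non-analytic at a point where the gap stays open?

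Two notions of a quantum phase transition are in common use. In the first, one takes a family $H_0+sV$ and calls a point of non-analyticity of the energy per site a transition. It is pictured as the limit of a true or avoided level crossing [1]. In the second, a phase consists of Hamiltonians joined by paths with a gap that is uniform in the volume, and a transition requires the gap to close [2, 3, 4]. The question is whether a transition of the first kind must be one of the second. The two are known to differ in another respect: the energy can be singular with no change of phase, at a point where the gap closes [5].

There are good reasons to expect that a gap gives analyticity. In a finite region $\Lambda$ an isolated simple eigenvalue is analytic. The general bound on its radius of convergence is only of order $1/|\Lambda|$, but locality often removes such volume factors. It does so for weak perturbations of non-interacting spins, and of classical systems with a Peierls condition, where there are convergent expansions [6, 7, 8, 9, 10]. For a general gapped path the spectral flow [11, 3] gives differentiability of local expectations in infinite volume. Under a related gap assumption, Harley and Christandl [12] recently showed that these expectations are well approximated by analytic functions. These general results stop short of analyticity.

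There is also a reason for doubt. Large droplets of a competing phase can produce a singularity that no finite derivative detects, as Isakov proved for the Ising model [13, 14]. His singularity, however, sits at a first order transition, where the competing phases are degenerate. The singularities of Griffiths [15] need disorder. Neither gives a translation invariant system with a unique gapped ground state.

We find that the answer to the question is yes, in every dimension $d\ge2$. In one dimension it is yes for open chains. The idea is to use a competing phase that fits in no finite volume, namely an aperiodic tiling. At $s=0$ it has the same energy per site as the vacuum. Quantum fluctuations favour the vacuum by about $s^2$ per site, for either sign of $s$, as in order by disorder [16]. An $\ell\times\ell$ droplet then costs about
$$4\ell+s^2\ell^2 .$$
This is large for real $s$, but it vanishes at $s\approx\pm2i/\sqrt\ell$, and these points accumulate at the origin.

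In section 2 we define the model. In section 3 we estimate its imaginary time histories. The usual Peierls bound, with a uniform cost for each site that is not in the vacuum, is unavailable, and this is the main difficulty. In section 4 we prove that there is a gap for all $s$ in a complex double sector. In section 5 we show that the energy per site is smooth, and analytic away from zero. In section 6 we show that its Taylor series diverges; the full result is theorem 7. Section 7 treats the chain.

## 2. Wang Tiles in a Transverse Field

A Wang tile is a unit square with coloured sides. Two adjacent tiles *match* if their common side has the same colour on both. We fix a set $T$ of 11 tiles that tiles the plane but has no periodic tiling. Such a set exists by Jeandel and Rao [17]; the first aperiodic sets are due to Berger. Thus $T$ tiles every square and no torus.

A *region* $\Lambda$ is either a non-empty finite subset of $\mathbb Z^2$ or a torus $\mathbb Z_{L_1}\times\mathbb Z_{L_2}$ with $L_1,L_2\geq3$. Each site carries $\mathbb C^{13}$, with orthonormal basis $|0\rangle$, $|1\rangle$ and $|q\rangle$, $q\in T$. Let $n_x$ be the projection on the tile states at $x$. For neighbours $x,y$ let $m_{xy}$ be the projection on pairs of matching tiles. Put
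$$D=4\sum_{x\in\Lambda}n_x-2\sum_{\langle xy\rangle\subset\Lambda}m_{xy}.$$
This diagonal operator counts the *unmatched sides*, that is, the sides of tiles that do not face a matching tile in $\Lambda$. Tiling Hamiltonians, and the use of site and bond terms to charge a boundary, are familiar from [18, 19]. Our Hamiltonian is
$$H_\Lambda(s,\lambda)=D+\sum_{x\in\Lambda}|1\rangle\langle1|_x+s\sum_{x\in\Lambda}v_x, \tag{1}$$
$$v=|0\rangle\langle1|+|1\rangle\langle0|+\lambda\sum_{q\in T}\big(|0\rangle\langle q|+|q\rangle\langle0|\big).$$
Here $s$ is the field, and $\lambda$ is a small constant. We allow both to be complex, with no complex conjugation in (1).

A configuration that contains a tile has $D\ge1$. In a subset of $\mathbb Z^2$ one looks at a rightmost tile, and on a torus $D=0$ would give a periodic tiling. So at $s=0$ the ground state is $|0\cdots0\rangle$, it is unique, and the gap is at least 1.

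The first step is to diagonalize the on-site matrix $\left(\begin{smallmatrix}0&s\\ s&1\end{smallmatrix}\right)$ acting on $|0\rangle,|1\rangle$. Let
$$S=\{s\in\mathbb C:\ |\operatorname{Im}s|\le\tfrac12|\operatorname{Re}s|\}.$$
For $s\in S$ or $|s|<1/2$ define, with principal square roots,
$$h=\frac{\sqrt{1+4s^2}-1}{2},\qquad a=\sqrt{\frac{1+h}{1+2h}},\qquad b=\frac{as}{1+h}.$$
Then $h(1+h)=s^2$, $b^2=h/(1+2h)$ and $a^2+b^2=1$. The vectors
$$|\circ\rangle=a|0\rangle-b|1\rangle,\qquad |*\rangle=b|0\rangle+a|1\rangle$$
have eigenvalues $-h$ and $1+h$, and the change of basis is complex orthogonal. It turns $H_\Lambda+h|\Lambda|$ into the matrix
$$K=U+\varepsilon W,\qquad\varepsilon=\lambda s, \tag{2}$$
indexed by configurations $\sigma\in(\{\circ,*\}\cup T)^\Lambda$. The matrix $U$ is diagonal:
$$U(\sigma)=D(\sigma)+hN(\sigma)+(1+2h)N_*(\sigma), \tag{3}$$
where $N$ counts tiles and $N_*$ counts stars. The symmetric matrix $W$ changes one site at a time. Its entries are $a$ for $\circ\leftrightarrow q$ and $b$ for $*\leftrightarrow q$, and all others vanish. We call the configuration with $\circ$ everywhere the *vacuum*.

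**Lemma 1.** *For $s\in S$ one has $|a|,|b|\le1$ and*
$$\operatorname{Re}h\ge\frac{|s|^2}{2(1+|s|)}.$$

**Proof.** Let $s\neq0$ and write $h=2s^2/(1+\sqrt{1+4s^2})$. The denominator has modulus at most $2+2|s|$, and its argument lies between $0$ and $\arg s^2$. Hence $|h|\ge|s|^2/(1+|s|)$ and $\cos\arg h\ge\cos\arg s^2\ge3/5$. Finally, $\operatorname{Re}h\ge0$ implies that $|h|$ and $|1+h|$ are at most $|1+2h|$. ∎

## 3. Histories and Contours

We make no attempt to obtain good constants, and set
$$\theta=100,\qquad\lambda_0=\frac{e^{-5\theta/2}}{11\,\theta}.$$
Fix a region $\Lambda$, a field $s\in S\setminus\{0\}$, and $|\lambda|\le\lambda_0$. Introduce a time step $\tau$ and a number $\rho\in(0,1)$ by
$$\tau=\frac{\theta}{1+|s|},\qquad\rho=\frac{|s|}{1+|s|}.$$
Lemma 1, together with $1-\rho+\rho^2/2\ge1/2$, gives
$$\tau\operatorname{Re}h\ge\frac{\theta\rho^2}{2},\qquad\tau(1+\operatorname{Re}h)\ge\frac\theta2,\qquad11\tau|\varepsilon|\le\rho\,e^{-5\theta/2}. \tag{4}$$
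We study $Z_M=\operatorname{Tr}e^{-M\tau K}$ for integers $M$ so large that
$$M\ge\max(3,|\Lambda|),\qquad e^{-\theta M/4}\le\rho^2 . \tag{5}$$
It does no harm that this threshold depends on $\Lambda$ and $s$, since the gap is read off from the limit $M\to\infty$.

The Dyson series expresses $Z_M$ as an absolutely convergent integral over *histories*. A history is a piecewise constant path $\sigma(t)$ on the time circle $\mathbb R/M\tau\mathbb Z$, which jumps at one site at a time. Its weight is $\exp(-\int U(\sigma(t))\,dt)$, times $-\varepsilon a\,dt$ or $-\varepsilon b\,dt$ for each jump. Jumps at multiples of $\tau$ have measure zero and are ignored.

As in [6, 7, 9], we divide space-time into *cells* $\{x\}\times[k\tau,(k+1)\tau)$, labelled by $(x,k)\in\Lambda\times\mathbb Z_M$. Cells with the same $k$ form a *slice*, and cells with the same $x$ form a *column*. A cell has two neighbours in time and at most four in space. Given a history, we call a cell

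- *active* if it contains a jump;
- *empty* if it is inactive and carries $\circ$;
- *good* if it is inactive, carries a tile, and has four spatial neighbours that are inactive and carry tiles matching it;
- *bad* if it is neither empty nor good.

Active cells are bad. All six neighbours of a good cell are non-empty. The *support* of a history is its set of non-empty cells. A *contour* is a connected component of its set of bad cells.

A *polymer* is a non-empty connected set of cells. Its weight $w(P)$ is the total weight of the histories with support $P$. Two polymers are *compatible* if they are disjoint and not adjacent. Restricting a history to one component of its support, with $\circ$ elsewhere, gives a history. Conversely, histories with compatible supports can be superposed, and $U$ is then additive. Hence
$$Z_M=\sum_{\{P_1,\dots,P_j\}\ \mathrm{compatible}}\ \prod_iw(P_i). \tag{6}$$

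Call a site *faulty* at time $t$ if it carries a star, or a tile with an unmatched side. Its cell is then bad. Conversely, if a bad cell is inactive and has no active spatial neighbour, then its site is faulty throughout the cell.

**Lemma 2.** *Consider a history whose support is a polymer $P$. Let $G$ and $B$ be its sets of good and bad cells.*

1. *Every slice that meets $P$ meets $B$.*
2. *$P$ meets at most $|B|$ columns. Given $G$, $B$ and the initial value in each bad cell, there are at most $11^{|B|}$ possibilities for the tiles in $G$.*
3. *A contour that contains fewer than two jumps meets every slice.*

**Proof.** Suppose a slice meets $P$, but only in good cells. The corresponding set of sites contains four neighbours of each of its elements. This is impossible for a finite subset of $\mathbb Z^2$. On a torus it gives a periodic tiling. This proves item 1.

Start at a good cell and move forward in time. The cells remain good, with the same tile, until a bad cell is reached, and the initial value of that cell is this tile. The only exception is a column that is good throughout. If there is no such column, then every column of $P$ contains a bad cell and all the tiles are determined. If there is one, then item 1 and (5) give $|B|\ge M\ge|\Lambda|$. Each exceptional column has 11 possible tiles, and item 2 follows in this case too.

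For item 3, let $C$ be a contour that misses a slice and contains at most one jump. Let $\Phi(t)$ be the set of sites that are faulty at time $t$ and whose cell at that time lies in $C$. This set does not change at the boundary between two slices, because the two cells of a faulty site are both bad and are adjacent. Within a slice, membership of $x$ can change only when $x$ or a neighbour jumps while the cell of $x$ lies in $C$. Such a jump belongs to $C$. Now $\Phi$ is empty in the missed slice, and a circle with one point removed is connected. So $\Phi(t)$ is empty at all times other than that of the possible jump.

If $C$ has no jump, its cells are inactive and have no active neighbours. Their sites are then faulty, a contradiction. Suppose $C$ has one jump, at a site $y$. On one side of the jump $y$ carries a tile. It is not faulty, so its neighbours carry tiles. On the other side of the jump $y$ carries no tile, so these neighbours are faulty. Their cells lie in $C$, again a contradiction. ∎

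For small $s$ a good cell costs only of order $\rho^2$, and a polymer can contain many contours far from each other. Item 3 says that each contour also comes with a factor $\rho^2$. The next estimate balances these two quantities. Let $r(P)$ be the number of slices that meet $P$.

**Proposition 3.** *For every cell $c_0$,*
$$\sum_{P\ni c_0}|w(P)|\,e^{\rho^2|P|+r(P)}\le\frac{\rho^2}{7}. \tag{7}$$

**Proof.** We first bound the total absolute weight of the histories with given $G$ and $B$, where $G\cup B=P$. Fix the tiles in $G$, and fix the initial value and the number $j_c\ge0$ of jumps in each bad cell $c$. A jump has at most 11 outcomes, so the jumps in $c$ contribute at most $(11\tau|\varepsilon|)^{j_c}/j_c!$.

Assign each unmatched side to the site of its tile. Then $\operatorname{Re}U$ is a sum of non-negative contributions of the sites. By (4), a good cell contributes a factor of at most $e^{-\theta\rho^2/2}$. A cell whose site is faulty throughout contributes at most $e^{-\theta/2}$.

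Consider a contour $C$ with $j$ jumps. At most $5j$ of its cells are active or have an active spatial neighbour, and the rest are faulty throughout. Apart from the factorials, $C$ therefore contributes at most
$$(\rho\,e^{-5\theta/2})^j\,e^{-\theta(|C|-5j)/2}=\rho^je^{-\theta|C|/2}\le\rho^2e^{-\theta|C|/4}.$$
The last inequality is clear for $j\ge2$. For $j<2$ it follows from (5), since $|C|\ge M$ by lemma 2.

The sum over initial values and jump numbers gives at most $13e$ per bad cell. The sum over the tiles in $G$ gives at most $11$ per bad cell. The total absolute weight is thus at most
$$e^{-\theta\rho^2|G|/2}\prod_C\rho^2\big(143\,e^{1-\theta/4}\big)^{|C|}, \tag{8}$$
where $C$ runs over the components of $B$.

Next we choose a root. By lemma 2, $r(P)\le|B|$, and the slice of $c_0$ contains a cell $c_1\in B$. The projection of $P$ to $\Lambda$ is connected and has at most $|B|$ sites. So the lattice distance $\operatorname{dist}(c_0,c_1)$ is at most $|B|$. Insert the factor $e^{|B|-\operatorname{dist}(c_0,c_1)}\ge1$, and use $\rho^2|P|\le\rho^2|G|+|B|$. The sum of $e^{-\operatorname{dist}(c_0,c_1)}$ over a slice is at most $(e+1)^2/(e-1)^2<5$. The left side of (7) is therefore at most $5\max_{c_1}Q(c_1)$, where
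$$Q(c_1)=\sum_{(G,B):\,c_1\in B}e^{-\rho^2|G|}\prod_C\rho^2\delta^{|C|},\qquad\delta=143\,e^{4-\theta/4}. \tag{9}$$
The sum is over pairs that come from a history with connected support.

To estimate $Q(c_1)$ we uncover $(G,B)$ in steps. To *uncover a contour* means to name its cells, and to name those of its neighbouring cells that are good. Its other neighbours lie outside $P$. The first step uncovers the contour containing $c_1$. Each later step takes the first cell, in a fixed order, that has not been named and is adjacent to a named good cell. This cell lies in $P$. If it is good, we name it. If it is bad, we uncover its contour, which is a new one. We stop when there is no such cell. Since $P$ is connected, all of $P$ has then been named, and the record of the steps determines $(G,B)$.

Give weight $e^{-\rho^2}$ to a step that names a single good cell, and weight $\rho^2\delta^{|C|}$ to a step that uncovers $C$. The product of these weights is at least the corresponding term of (9).

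At most $36^m$ connected sets of $m$ cells contain a given cell, as one sees by walking around a spanning tree. For each there are at most $2^{6m}$ choices of good neighbours. So the total weight of the ways to uncover a contour through a given cell is at most
$$\rho^2\sum_{m\ge1}(2304\,\delta)^m\le\frac{\rho^2}{35},$$
because $2304\,\delta<1/36$. This bounds the total weight of the outcomes of the first step. The outcomes of any later step have total weight at most
$$e^{-\rho^2}+\frac{\rho^2}{35}\le1 .$$
The possible records form a finite tree. Summing from its leaves to its root gives $Q(c_1)\le\rho^2/35$, which proves (7). ∎

## 4. The Gap at Complex Fields

We use the theorem of Kotecký and Preiss [20] in the following form. Consider a finite polymer sum $Z$ as in (6), with complex weights. Write $P'\nsim P$ for incompatibility. Suppose that non-negative functions $\alpha$ and $r$ satisfy
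$$\sum_{P'\nsim P}|w(P')|\,e^{\alpha(P')+r(P')}\le\alpha(P)\quad\text{for all }P.$$
A *cluster* $\mathcal C$ is a set of polymers whose incompatibility graph is connected. Then
$$Z=\exp\sum_{\mathcal C}\Psi(\mathcal C),\qquad\sum_{\mathcal C\nsim P}|\Psi(\mathcal C)|\exp\Big(\sum_{P'\in\mathcal C}r(P')\Big)\le\alpha(P). \tag{10}$$
Here $\mathcal C\nsim P$ means that some member of $\mathcal C$ is incompatible with $P$. The number $\Psi(\mathcal C)$ depends only on the weights and incompatibilities within $\mathcal C$. The passage from such an expansion to a gap follows [6, 9].

**Theorem 4.** *Let $\Lambda$ be any region, $s\in S$ and $|\lambda|\le\lambda_0$. Then $H_\Lambda(s,\lambda)$ has an algebraically simple eigenvalue $E_\Lambda(s,\lambda)$ such that every other eigenvalue $E'$ satisfies*
$$\operatorname{Re}E'\ge\operatorname{Re}E_\Lambda+\frac{1+|s|}{100}.$$

**Proof.** The case $s=0$ was treated in section 2, so let $s\ne0$. A polymer incompatible with $P$ contains one of the at most $7|P|$ cells in or next to $P$. By proposition 3, (10) applies to $Z_M$ with $\alpha(P)=\rho^2|P|$. Take $P$ in (10) to be a single cell and sum over a slice. This shows that the clusters meeting a given slice, and at least $k$ slices in all, contribute at most $|\Lambda|e^{-k}$ to $\sum|\Psi|$.

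The union of a cluster is connected. It therefore meets either all $M$ slices or an arc of $k<M$ slices. Let $u_k$ be the sum of $\Psi$ over the clusters that meet exactly the slices of a given arc of length $k$. The histories involved start and end in the vacuum. Hence $u_k$ depends neither on the arc nor on $M>k$. Moreover $|u_k|\le|\Lambda|e^{-k}$. With $u=\sum_{k\ge1}u_k$ we obtain, as $M\to\infty$ with $\Lambda,s,\lambda$ fixed,
$$Z_M=\exp\Big(M\sum_{k<M}u_k+O(e^{-M})\Big)=e^{Mu}\big(1+O(Me^{-M})\big).$$

Let $\kappa_j$ be the eigenvalues of $K$, repeated according to algebraic multiplicity, and put $z_j=e^{-\tau\kappa_j-u}$. Then $\sum_jz_j^M=1+O(Me^{-M})$. It follows that
$$\sum_j\frac1{1-z_j\zeta}-\frac1{1-\zeta}$$
has no pole in $|\zeta|<e$. So exactly one $z_j$ equals 1, and all the others have modulus at most $1/e$. This is a separation of $1/\tau$ in the real parts of the $\kappa_j$. Since $K$ is similar to $H_\Lambda+h|\Lambda|$, the theorem follows. ∎

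## 5. Smoothness of the Energy per Site

For $n\ge1$ consider the connected open set
$$\Omega_n=\operatorname{int}S\cup\{|s|<1/(8n)\}.$$
Let $Y\subset\mathbb Z^2$ have at most $n$ sites, and let $|\lambda|<\lambda_0$. For $s\in\Omega_n$, the operator $H_Y$ has a single eigenvalue $E_Y$ of least real part, and it is simple. In the sector this is theorem 4. In the disc it holds because $\|v\|\le2$, so the field term has norm less than $1/4$, while the self-adjoint operator $H_Y(0,\lambda)$ has gap at least 1. Thus $E_Y$ is jointly holomorphic on $\Omega_n\times\{|\lambda|<\lambda_0\}$.

Put $\tilde E_Y=E_Y+h|Y|$, which is the corresponding eigenvalue of $K$, and put $\tilde E_\emptyset=0$. From $\|H_Y\|\le(4+2|s|)|Y|$ and $|h|\le1+|s|$ we get
$$|\tilde E_Y|\le5(1+|s|)\,|Y|. \tag{11}$$
We use the standard linked cluster decomposition [21]:
$$\varphi_X=\sum_{Y\subset X}(-1)^{|X\setminus Y|}\tilde E_Y,\qquad\tilde E_Y=\sum_{X\subset Y}\varphi_X. \tag{12}$$
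Energies of non-adjacent sets add, so $\varphi_X=0$ unless $X$ is connected. We write $\sum_{[X]}$ for the sum over translation classes of non-empty finite connected sets. There are at most $16^n$ classes with $n$ sites. Let $\lambda_1=\lambda_0/8$.

**Proposition 5.** *Let $s$ and $\lambda$ be real, with $|\lambda|\le\lambda_1$.*

1. *Along $L\times L$ squares or tori, $E_\Lambda/|\Lambda|$ converges to*
$$\mathcal E(s,\lambda)=-h(s)+\sum_{[X]}\varphi_X(s,\lambda). \tag{13}$$
2. *$\mathcal E(\cdot,\lambda)$ is infinitely differentiable on $\mathbb R$, and real analytic on $\mathbb R\setminus\{0\}$.*
3. *The Taylor coefficient $p_k(\lambda)=\partial_s^k\mathcal E(0,\lambda)/k!$ is a polynomial of degree at most $k$. For $n\ge1$, the coefficient of $\lambda^{2n}$ in $p_k$ is the coefficient of $s^k$ in*
$$f_n(s)=\sum_{[X]:\,|X|\le n}\frac{1}{(2n)!}\,\partial_\lambda^{2n}\varphi_X(s,0). \tag{14}$$

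**Proof.** Let $|X|=n$. In (2), on the set $X$, give each site its own coupling $\varepsilon_x$. The eigenvalue near zero is holomorphic for small $s$ and $\varepsilon_x$. It is even in each $\varepsilon_x$, by conjugation with $(-1)^{n_x}$. If $\varepsilon_x=0$ outside $Y$, then the configurations with $\circ$ outside $Y$ span an invariant subspace, and the eigenvalue reduces to that of $Y$. The alternating sum (12) therefore keeps only the monomials that contain every $\varepsilon_x^2$.

Now set all $\varepsilon_x=\lambda s$. We find that the Taylor series of $\varphi_X$ contains only terms
$$s^k\lambda^{2j}\quad\text{with}\quad2|X|\le2j\le k. \tag{15}$$
Since $\Omega_n$ is connected, $\varphi_X(s,\cdot)$ vanishes to order at least $2n$ at $\lambda=0$ for every $s\in\Omega_n$. The Schwarz lemma and (11) give
$$|\varphi_X(s,\lambda)|\le5n\,2^n(1+|s|)\Big|\frac\lambda{\lambda_0}\Big|^{2n}\le5n(1+|s|)\,32^{-n} \tag{16}$$
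for $s\in\Omega_n$ and $|\lambda|\le\lambda_1$.

The sum (13) thus converges absolutely, and locally uniformly in $\operatorname{int}S$. This gives analyticity for $s\ne0$. The number of translates of $X$ inside an $L\times L$ square, divided by $L^2$, is at most 1 and tends to 1. Item 1 for squares follows by dominated convergence. The Hamiltonian of the torus differs from that of the square by $O(L)$ in norm, so the limit is the same.

The set $\Omega_n$ contains the disc of radius $1/(40n)$ about any real $s$. This is clear if $|s|\le1/(16n)$. Otherwise one uses that the distance from $s$ to the boundary of $S$ is $|s|/\sqrt5$. Cauchy's estimate and (16) give
$$\sum_{[X]}|\partial_s^k\varphi_X(s,\lambda)|\le5(2+|s|)\,k!\sum_{n\ge1}n\,(40n)^k\,2^{-n}<\infty .$$
Hence (13) can be differentiated term by term, any number of times, on all of $\mathbb R$. This proves item 2. Item 3 now follows from (15). ∎

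## 6. Breakdown of Analyticity at Zero Field

Each $f_n$ is a finite sum and is analytic near $s=0$. We now show that the radii of convergence are not bounded below. Order $\lambda^{2n}$ is the first at which a droplet of $n$ tiles can be built and removed. For this reason its pole cannot be cancelled.

**Proposition 6.** *Let $\ell\ge9$ and $n=\ell^2$. Then $f_n$ extends meromorphically to $|s|<1/2$ and has a pole at*
$$s_\ell=i\sqrt{\frac4\ell\Big(1-\frac4\ell\Big)}.$$
*In particular, its Taylor series at zero has radius of convergence less than $2/\sqrt\ell$.*

**Proof.** We have $0<|s_\ell|<1/2$ and $1+4s_\ell^2=(1-8/\ell)^2$. So $h(s_\ell)=-4/\ell$.

Let $Y\subset\mathbb Z^2$ with $|Y|\le n$. Suppose a configuration has $N$ tiles, which occupy $n_1$ rows and $n_2$ columns of the lattice. Each of these rows and columns has at least two unmatched sides. Since $n_1n_2\geq N$, we get $D\ge2(n_1+n_2)\ge4\sqrt N$. At $h=-4/\ell$, therefore,
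$$U(\sigma)\ge4\sqrt N\Big(1-\frac{\sqrt N}{\ell}\Big)+\Big(1-\frac8\ell\Big)N_* . \tag{17}$$
This is strictly positive if $N<n$ and $\sigma$ is not the vacuum. If $N=n$, then $|Y|=n$ and $N_*=0$, and $U(\sigma)$ vanishes at $h=-4/\ell$ exactly when $D=4\ell$. Call such a configuration *critical*. For general $h$ its energy is $U(\sigma)=n(h+4/\ell)$.

For small $s$ and $\varepsilon$, taking the Schur complement with respect to the vacuum gives the Brillouin–Wigner equation
$$\tilde E_Y=\sum_{m\ge2}\varepsilon^mF_m(\tilde E_Y),\qquad F_m(z)=\sum\ \prod_{i=1}^mW(\sigma_i,\sigma_{i-1})\prod_{i=1}^{m-1}\frac1{z-U(\sigma_i)}. \tag{18}$$
The sum defining $F_m$ is over walks $\sigma_0,\dots,\sigma_m$ that start and end at the vacuum and avoid it in between. We solve (18) by iteration. The coefficient of $\varepsilon^{2n}$ in $\tilde E_Y$ is $F_{2n}(0)$, plus a polynomial in the values and derivatives at $z=0$ of the $F_m$ with $m<2n$.

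A step with amplitude $a$ changes the number of sites carrying $\circ$ by one. A step with amplitude $b$ does the same for $*$. So a closed walk contains both $a$ and $b$ to even powers, and the coefficient of $\varepsilon^{2n}$ is a rational function of $h$. By (12) and (14),
$$f_n(s)=s^{2n}R_n(h(s))$$
with $R_n$ rational. This gives the meromorphic extension.

We compute the singular part at $h=-4/\ell$. Every step changes $N$ by one. A walk of length $m<2n$ has $N<n$ throughout, so by (17) its contribution and all its $z$-derivatives at $z=0$ are regular. A walk of length $2n$ is singular only if $\sigma_n$ is critical. In that case the walk adds the $n$ tiles of $\sigma_n$ one at a time, and then removes them one at a time. All its steps have amplitude $a$.

For a critical $\sigma$ put
$$A(\sigma)=\sum\ \prod_{i=1}^{n-1}\frac1{U(\sigma_i)}\bigg|_{h=-4/\ell},$$
where the sum is over the $n!$ orders in which its tiles can be added. By (17), $A(\sigma)>0$. The two halves of the walk are summed independently. Hence the coefficient of $\varepsilon^{2n}$ in $\tilde E_Y$ has at most a simple pole at $h=-4/\ell$, with residue
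$$-\frac1n\Big(\frac{\ell-4}{\ell-8}\Big)^n\sum_{\sigma\ \text{critical on }Y}A(\sigma)^2. \tag{19}$$

This vanishes if $|Y|<n$. So in (12) and (14) only the terms with $Y=X$ and $|X|=n$ contribute to the residue of $R_n$, and they enter with a plus sign. Every contribution (19) is non-positive. The $\ell\times\ell$ square gives a strictly negative one, because a square patch of a tiling of the plane is critical. Thus $R_n$ has a pole at $-4/\ell$, and $f_n$ has a pole at $s_\ell$. ∎

It remains to pass from the coefficients $f_n$ to a fixed value of $\lambda$. We use an argument from potential theory that goes back to Lelong [22], and that Pérez-Marco [23] applied to small divisor problems.

We need the following facts [24]. A countable union of compact polar sets is polar, and compact polar sets have Hausdorff dimension zero. If $\Gamma$ is a compact non-polar subset of $(-1,1)$, then there is a constant $c_\Gamma\ge1$ such that
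$$\max_{|\lambda|=1}|p(\lambda)|\le c_\Gamma^k\,\max_{\lambda\in\Gamma}|p(\lambda)| \tag{20}$$
for all polynomials $p$ of degree at most $k$. This is the Bernstein–Walsh lemma.

**Theorem 7.** *There is a set $\mathcal N\subset[-\lambda_1,\lambda_1]$ of Hausdorff dimension zero such that, for every $\lambda\in[-\lambda_1,\lambda_1]\setminus\mathcal N$, the family (1) has the following properties.*

1. *For every real $s$ and every region, the ground state is unique and the gap is at least $(1+|s|)/100$.*
2. *The ground state energy per site is infinitely differentiable in $s$, and real analytic for $s\ne0$.*
3. *Its Taylor series at $s=0$ diverges for every $s\ne0$. In particular, it is not real analytic at $s=0$.*

**Proof.** Items 1 and 2 follow from theorem 4 and proposition 5, and hold for all $\lambda\in[-\lambda_1,\lambda_1]$. Let $\mathcal N$ be the set of those $\lambda$ for which $\sum_kp_k(\lambda)s^k$ has positive radius of convergence. It is the union, over positive integers $J$, of the compact sets
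$$\Gamma_J=\{\lambda\in[-\lambda_1,\lambda_1]:\ |p_k(\lambda)|\le J^k\text{ for all }k\ge1\}.$$
Suppose that some $\Gamma=\Gamma_J$ is not polar. By (20) and Cauchy's estimate, all coefficients of $p_k$ are bounded by $(c_\Gamma J)^k$. By item 3 of proposition 5, the Taylor series of every $f_n$ then converges in $|s|<1/(c_\Gamma J)$. This contradicts proposition 6 for large $\ell$. So every $\Gamma_J$ is polar, and $\mathcal N$ has dimension zero. ∎

Remarks, for $\lambda\notin\mathcal N$:

(i) The singularity is visible in a one-site observable. On a torus the unique ground state is translation invariant, so $\langle v_x\rangle=\partial_sE_\Lambda/|\Lambda|$. By concavity this converges to $\partial_s\mathcal E$, which is not analytic at zero.

(ii) On the $L\times L$ torus, the radius of convergence of the Rayleigh–Schrödinger series tends to zero as $L\to\infty$. Otherwise, along a subsequence, the series would converge in a fixed disc. Their sums would be eigenvalues of $H_\Lambda$, and so $O(L^2)$. Vitali's theorem would then make $\mathcal E$ analytic at zero. Complex singularities thus pinch the real axis although there is no narrow avoided crossing on it.

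(iii) The theorem holds in every dimension $d\ge3$, by stacking independent planes. It is also not special to the trivial phase. One may add an independent layer carrying any fixed translation invariant gapped Hamiltonian, which only shifts $\mathcal E$ by a constant.

(iv) The proof shows that almost every small $\lambda$ gives an example, but it does not name one. The set $\mathcal N$ contains $0$. We do not know if it contains anything else.

## 7. Example: A Three-State Chain

Aperiodicity was used only to exclude tilings of a torus. With open boundary conditions a single tile is enough, and so is a single dimension. For finite $\Lambda\subset\mathbb Z$ take the basis $|0\rangle,|1\rangle,|2\rangle$, put $n_x=|2\rangle\langle2|_x$, and let
$$H_\Lambda=\sum_{x\in\Lambda}\big(2n_x+|1\rangle\langle1|_x+s\,v_x\big)-2\sum_{x,x+1\in\Lambda}n_xn_{x+1}, \tag{21}$$
where $v=|0\rangle\langle1|+|1\rangle\langle0|+\lambda(|0\rangle\langle2|+|2\rangle\langle0|)$.

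**Corollary 8.** *The conclusions of theorem 7 hold for (21), with the regions taken to be the non-empty finite subsets of $\mathbb Z$.*

**Proof.** Regard $|2\rangle$ as a tile with two sides that matches itself. A good cell now has two spatial neighbours. Sections 3, 4 and 5 apply with intervals in place of squares, and all the counting constants remain valid upper bounds.

In proposition 6, replace $D\ge4\sqrt N$ by the bound $D\ge2$ for $N\ge1$. Take any $n\ge5$ and $h=-2/n$. Then $U>0$ for all configurations with $N<n$ other than the vacuum. The critical configurations are the intervals of $n$ tiles. The residue is (19), with $(n-2)/(n-4)$ in place of $(\ell-4)/(\ell-8)$. So $f_n$ has a pole at $s=i\sqrt{(2/n)(1-2/n)}$. The proof of theorem 7 is unchanged. ∎

On a ring, the configuration $|2\cdots2\rangle$ is a second ground state at $s=0$. The aperiodic tiles serve to remove this degeneracy in two dimensions.

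## 8. Conclusion

A unique ground state with a uniform gap, in all finite volumes and with both open and periodic boundary conditions, does not imply that the energy per site is analytic. This is so even for a translation invariant classical Hamiltonian with nearest neighbour couplings, placed in a uniform on-site field. Perturbation theory about a gapped product state can diverge although the gap never closes.

The gap controls the cost of a droplet at real fields, while analyticity needs control at complex fields too. A theorem that derives analyticity from a gap must therefore make a further assumption, and the model indicates two candidates. First, at $s=0$ the tilings of the plane are infinite volume ground states, although they are not limits of the finite volume ground states. Second, the gap is not stable in every direction: a small negative energy for tiles makes them favourable in large squares. Our results do not decide what happens if one also assumes a unique infinite volume ground state, or a gap that is stable under all weak local perturbations. Nor do they cover chains that are uniformly gapped on rings.

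## References

[1] S. Sachdev, *Quantum Phase Transitions*, Cambridge University Press (1999), chapter 1.

[2] X. Chen, Z.-C. Gu and X.-G. Wen, Phys. Rev. B **82** (2010) 155138.

[3] S. Bachmann, S. Michalakis, B. Nachtergaele and R. Sims, Automorphic equivalence within gapped phases of quantum lattice systems, Commun. Math. Phys. **309** (2012) 835.

[4] S. Bachmann, On ground state phases of quantum spin systems, arXiv:1208.5263.

[5] M. Malard, D. Brandao, P. E. de Brito and H. Johannesson, Multicriticality in a one-dimensional topological band insulator, arXiv:2001.10079.

[6] T. Kennedy and H. Tasaki, Commun. Math. Phys. **147** (1992) 431.

[7] C. Borgs, R. Kotecký and D. Ueltschi, Commun. Math. Phys. **181** (1996) 409.

[8] N. Datta, R. Fernández and J. Fröhlich, J. Stat. Phys. **84** (1996) 455.

[9] D. A. Yarotsky, Ground states in relatively bounded quantum perturbations of classical lattice systems, Commun. Math. Phys. **261** (2006) 799.

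[10] S. Del Vecchio, J. Fröhlich, A. Pizzo and S. Rossi, Lie-Schwinger block-diagonalization and gapped quantum chains: analyticity of the ground-state energy, arXiv:1908.07486.

[11] M. B. Hastings and X.-G. Wen, Phys. Rev. B **72** (2005) 045141.

[12] D. Harley and M. Christandl, Analogue quantum simulation with polylogarithmic interaction strengths by extrapolating within phases of matter, arXiv:2605.11285.

[13] S. N. Isakov, Commun. Math. Phys. **95** (1984) 427.

[14] S. Friedli and C.-É. Pfister, On the singularity of the free energy at a first order phase transition, Commun. Math. Phys. **245** (2004) 69.

[15] R. B. Griffiths, Phys. Rev. Lett. **23** (1969) 17.

[16] J. Villain, R. Bidaux, J.-P. Carton and R. Conte, J. Physique **41** (1980) 1263.

[17] E. Jeandel and M. Rao, An aperiodic set of 11 Wang tiles, Advances in Combinatorics 2021:1.

[18] D. Gottesman and S. Irani, Theory of Computing **9** (2013) 31.

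[19] T. S. Cubitt, D. Pérez-García and M. M. Wolf, Undecidability of the spectral gap, Nature **528** (2015) 207.

[20] R. Kotecký and D. Preiss, Cluster expansion for abstract polymer models, Commun. Math. Phys. **103** (1986) 491.

[21] M. P. Gelfand, R. R. P. Singh and D. A. Huse, J. Stat. Phys. **59** (1990) 1093.

[22] P. Lelong, On a problem of M. A. Zorn, Proc. Amer. Math. Soc. **2** (1951) 11.

[23] R. Pérez-Marco, Total convergence or general divergence in small divisors, Commun. Math. Phys. **223** (2001) 451.

[24] T. Ransford, *Potential Theory in the Complex Plane*, Cambridge University Press (1995), sections 3.2 and 5.5.
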